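\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\def\Om{\Omega}
\def\La{\Lambda}
\def\p{\partial}
\def\R{\mathbb{R}}
\def\g{\bm{g}}
\def\q{\bm{q}}
\def\one{\mathbf{1}}
\def\Pim{p_c^{(i)}}
\def\Pdr{p_c^{(d)}}
\def\Si{S^{(i)}}
\def\Sd{S^{(d)}}
\def\Vi{V^{(i)}}
\def\Vd{V^{(d)}}
\def\rim{\rho^{(i)}}
\def\rdr{\rho^{(d)}}
\def\Prel{(\mathcal{P}r)}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title{Existence of solutions of the unregularised\\ extended play-type hysteresis model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Richards equation with extended play-type hysteresis has weak solutions when the hysteresis relation is not regularised. The result holds in every dimension, with gravity, with a permeability that vanishes at zero saturation, and for measurable initial data that may contain dry and saturated zones. It is deduced from an existence theorem for Preisach measures whose thresholds have no atoms, which also covers the classical play-type model. The main step is a strong compactness result for the saturation that needs no estimate on the time derivative of the pressure. For the regularised model, existence is obtained with gravity and degenerate permeability together, and the solutions are shown to converge along subsequences to solutions of the unregularised model.
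\end{abstract}

\section{Introduction}
Water in an unsaturated soil is described by its saturation $S\in[0,1]$ and the capillary pressure $p$, which obey the Richards equation
\begin{subequations}\label{eq:model}
\begin{equation}\label{eq:richards}
\p_tS+\nabla\cdot[k(S)(\nabla p-\g)]=0 .
\end{equation}
Here $k$ is the relative permeability and $\g$ is a constant gravity vector. The extended play-type hysteresis (EPH) model of \cite{vDM}, in the form given in \cite{Mitra}, adds the relation
\begin{equation}\label{eq:eph}
p\in\tfrac12(\Pdr(S)+\Pim(S))-\tfrac12(\Pdr(S)-\Pim(S))\,\mathrm{sign}\big(\p_t(S+b(p))\big),
\end{equation}
\end{subequations}
with the multivalued sign. Thus $S+b(p)$ can increase only on the imbibition curve $\Pim$ and decrease only on the drainage curve $\Pdr$. The choice $b\equiv0$ gives the classical play-type model \cite{BH}. The problem degenerates in dry zones, where $k$ may vanish and $p$ is infinite, and in saturated zones, where it is elliptic.

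We treat \eqref{eq:model} as a member of a larger class. The pores are divided into types $\lambda\in\La$, distributed according to a probability measure $\mu$, and
\begin{equation}\label{eq:preisach}
S(x,t)=1-\int_\La r(x,t,\lambda)\,d\mu(\lambda).
\end{equation}
Each $r$ is a relay: it switches to $1$ (drained) when $p$ exceeds $\beta(\lambda)$, and to $0$ (filled) when $p$ falls below $\alpha(\lambda)\le\beta(\lambda)$. This is the Preisach model \cite{Visintin}, and we call the system \eqref{eq:richards}, \eqref{eq:preisach} problem $\Prel$. The obstacle to solving it is the compactness of $S$. A relay remembers extreme values of $p(x,\cdot)$, and convergence of pressures in $L^2$ does not control these values.

Without hysteresis, existence was settled in \cite{AL}. With hysteresis and constant permeability, see \cite{Visintin,Sch07}. For $k=k(S)$ most results add a rate-dependent term to the hysteresis relation \cite{BV,LRS,Sch12}; see the survey \cite{Sch17}. For the EPH model, Mitra \cite[Theorem 4.1]{Mitra} proved existence with a relaxation time $\tau>0$, assuming that $k(0)>0$ or $\g=0$, and that the initial saturation lies in $H^1$ and stays away from $0$ and $1$. Existence for $\tau=0$ was left open there, and reported to be unknown for the nonlinear play-type model as well.

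The closest results without regularisation are due to Gavioli and Krej\v c\'i. In \cite{GK1} they prove existence for convexifiable Preisach operators with a bounded positive density. The permeability is Lipschitz and bounded away from zero, and the initial pressure lies in $W^{2,\infty}$ and satisfies compatibility conditions. Gravity is included in \cite{GK2}, for a viscoelastic medium. According to \cite{GK1}, the thesis of El Behi-Gornostaeva treats the nondegenerate case, in which a term $a_0p$ with $a_0\neq0$ is added to the hysteresis operator. The measures $\mu$ that represent \eqref{eq:eph} live on curves and have no density, and their scanning curves degenerate, so these results do not apply to \eqref{eq:model}.

Here we prove existence for $\Prel$ with no density, convexity or nondegeneracy assumption on $\mu$. The permeability is only continuous and may vanish at $S=0$, gravity is present, and the initial data are only measurable. We keep the homogeneous medium and the Dirichlet condition of \cite{Mitra}. The papers \cite{GK1,GK2} allow heterogeneous media and Robin conditions, and obtain more regular solutions.

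The proof compares the relays with an average of the pressure over the recent past. It shows that weak limits of relays still obey the switching rules, hence take only the values $0$ and $1$, and this forces strong convergence. Several tools are borrowed. The time average is that of Landes \cite{Landes}, and the equi-integrable Lipschitz truncation comes from \cite{AF,FMP}. The estimate of time translates and the chain rule follow \cite{AL}. Describing a relay by a constraint and a dissipation inequality is an idea of Visintin \cite{Visintin}.

Section \ref{sec:form} states the assumptions and writes the EPH model as a case of $\Prel$. Section \ref{sec:exist} solves $\Prel$. Section \ref{sec:eph} gives a maximum principle and existence for the EPH model with every $\tau\ge0$. The limit $\tau\to0$ is taken in Section \ref{sec:limit}.

\section{Mathematical formulation}\label{sec:form}
Let $\Om\subset\R^d$ be a bounded Lipschitz domain, $T>0$ and $Q=\Om\times(0,T)$. We write $(\cdot,\cdot)$ for the product of $L^2(\Om)$, $\langle\cdot,\cdot\rangle$ for the pairing of $H^{-1}$ and $H^1_0$, $\wedge$ and $\vee$ for minimum and maximum, and $[\zeta]_+=\zeta\vee0$. Integrals over $\La$ are taken with respect to $\mu$. If $r$ has bounded variation in time, $dr^+$ and $dr^-$ are the nonnegative measures in the Jordan decomposition $\p_tr=dr^+-dr^-$.

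The boundary condition is $p=0$ on $\p\Om$. To admit dry zones we use the class
\[
\mathcal T=\{p:Q\to(-\infty,\infty]\ :\ p\wedge c\in L^2(0,T;H^1_0(\Om))\text{ for all }c\ge0\}.
\]
For $p\in\mathcal T$ we set $\nabla p=\nabla(p\wedge c)$ on $\{p<c\}$. On $\{p=\infty\}$ we set $\nabla p=\g$, so that the flux vanishes there. The mass balance for a saturation $S$ and a flux $\q\in L^2(Q)^d$ means that $S\in H^1(0,T;H^{-1}(\Om))$ and
\begin{equation}\label{eq:mass}
\int_0^T\langle\p_tS,\varphi\rangle=\int_0^T(\q,\nabla\varphi)\qquad\text{for all }\varphi\in L^2(0,T;H^1_0(\Om)).
\end{equation}

\subsection{Problem statement and assumptions}
A state $r\in[0,1]$ is compatible with a pressure $p$ if the quantity
\[
\chi(r,p)=r\one_{\{p<\alpha\}}+(1-r)\one_{\{p>\beta\}}
\]
vanishes. We assume the following.
\begin{enumerate}[label=(A\arabic*)]
\item $k\in C([0,1])$, $k(0)\ge0$ and $k>0$ on $(0,1]$. We put $\bar k=\max k$.
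\item The thresholds are measurable, and $p_s\le\alpha\le\beta<\infty$ for a constant $p_s\in\R$. The functions $\Si(\xi)=\mu(\alpha>\xi)$ and $\Sd(\xi)=\mu(\beta>\xi)$ are positive and continuous on $\R$. Continuity means that $\alpha$ and $\beta$ have no atoms.
\item $p_0:\Om\to[p_s,\infty]$ and $r_0:\Om\times\La\to\{0,1\}$ are measurable, and $\chi(r_0,p_0)=0$ a.e. We put $S_0=1-\int_\La r_0$.
\end{enumerate}
Let $\La_0=\{\alpha=\beta\}$ be the set of reversible relays and $\La_1=\{\alpha<\beta\}$ the rest. Define
\[
a(\xi)=\mu(\La_0\cap\{\alpha<\xi\}),\qquad K(\xi)=\int_{p_s}^\xi\max\{k(s):s\le\Sd(\eta)\}\,d\eta .
\]
\begin{enumerate}[label=(A\arabic*),resume]
\item One of the following holds:
\begin{enumerate}[label=(\Roman*)]
\item $\int_{\Om\times\La}r_0\,\alpha<\infty$;
\item $a$ is strictly increasing on $[p_s,\infty)$, and $\int_{\Om\times\La}r_0K(\alpha)<\infty$.
\end{enumerate}
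\end{enumerate}

\begin{remark}[Initial data]\label{rem:data}
Condition (I) says that the capillary energy is finite. It holds if $p_0\in L^1(\Om)$, and it holds for all data if $\alpha\in L^1(\mu)$. The integral in (II) is the energy used in \cite{AL}, with the Kirchhoff transform $K$. It is finite for all data if $K(\infty)<\infty$, as is the case for van Genuchten--Mualem soils.
\end{remark}

We extend $r$ and $p$ to $t<0$ by their initial values. We write $p^*(x,t)$ and $p_*(x,t)$ for the essential upper and lower limits of $p(x,t')$ as $t'\uparrow t$.

\begin{definition}[Weak solution of $\Prel$]\label{def:relay}
A weak solution is a pair of measurable functions $r:Q\times\La\to\{0,1\}$ and $p\in\mathcal T$ such that:
\begin{enumerate}[label=(\roman*)]
\item $S=1-\int_\La r$ and $\q=k(S)(\nabla p-\g)$ satisfy \eqref{eq:mass}, and $S(0)=S_0$;
\item $\chi(r,p)=0$ a.e.;
\item for a.e.\ $(x,\lambda)\in\Om\times\La_1$ we have $r(x,\cdot,\lambda)\in BV(-1,T)$, the measure $dr^+$ is concentrated on $\{p^*\ge\beta\}$, and $dr^-$ is concentrated on $\{p_*\le\alpha\}$.
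\end{enumerate}
\end{definition}
So a relay switches finitely often, and only when the pressure reaches its threshold. If $p(x,\cdot)$ is continuous, this is the usual relay for a.e.\ $\lambda$.

\subsection{Relation between the EPH model and $\Prel$}\label{sec:relation}
For the EPH model we assume (A1) and the following.
\begin{enumerate}[label=(P\arabic*)]
\item $\Pim$ and $\Pdr$ are continuous and strictly decreasing on $(0,1]$, and tend to $\infty$ as $S\downarrow0$. Moreover $\Pim<\Pdr$ on $(0,1)$ and $\Pim(1)=\Pdr(1)=p_s$. Their inverses $\Si$, $\Sd$ are extended by $1$ below $p_s$ and by $0$ at $\infty$.
\item $b$ is continuous, nondecreasing, and constant on $(-\infty,p_s]$. The functions $\Vi=\Si+b$ and $\Vd=\Sd+b$ are nonincreasing.
\item $S_0$ and $p_0\in[p_s,\infty]$ are measurable, and $\Si(p_0)\le S_0\le\Sd(p_0)$.
\end{enumerate}
We call the model \emph{strict} if $b$, $\Vi$ and $\Vd$ are strictly monotone on $[p_s,\infty)$. The models of \cite{Mitra} are strict, and the play-type model is not. As in \cite{Mitra}, put
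\[
u=b(p),\quad v=S+u,\qquad U_m=b(p_s),\quad U_M=V_m=b(\infty),\quad V_M=1+U_m,
\]
and $v_0=S_0+b(p_0)$. Both $\Vi$ and $\Vd$ decrease from $V_M$ to $V_m$.

Let $\La_0=(p_s,\infty)$ with the measure $db$ and $\alpha(\lambda)=\beta(\lambda)=\lambda$. Let $\La_1$ be a disjoint copy of $(V_m,V_M)$ with Lebesgue measure and
\[
\alpha(s)=\min\{\xi:\Vi(\xi)\le s\},\qquad\beta(s)=\min\{\xi:\Vd(\xi)\le s\}.
\]
The total mass is $1$, and $\alpha<\beta$ on $\La_1$. Also $\mu(\alpha>\xi)=(U_M-b(\xi))+(\Vi(\xi)-V_m)=\Si(\xi)$, and likewise for $\beta$. Hence (A2) holds, the two uses of $\Si$ and $\Sd$ agree, and $a=b-U_m$. To a pair $(p,v)$ we attach the state
\begin{equation}\label{eq:state}
r=\one_{\{p>\lambda\}}\ \text{ on }\La_0,\qquad r=\one_{\{s>v\}}\ \text{ on }\La_1 .
\end{equation}
It satisfies
\begin{equation}\label{eq:dictionary}
1-\int_\La r=v-b(p),\qquad\int_\La\chi(r,p)=\dist\big(v,[\Vi(p),\Vd(p)]\big).
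\end{equation}
In particular the state $r_0$ attached to $(p_0,v_0)$ satisfies (A3).

For a strict model, $\alpha$ and $\beta$ extend to decreasing homeomorphisms from $[V_m,V_M]$ onto $[p_s,\infty]$. With $\rim=b\circ\alpha$ and $\rdr=b\circ\beta$, the regularisation of \cite{Mitra} is
\begin{equation}\label{eq:ode}
\p_tv=\Phi_\tau(u,v):=\tfrac1\tau\big([\rim(v)-u]_+-[u-\rdr(v)]_+\big),\qquad\tau>0 .
\end{equation}
The function $\Phi_\tau$ is continuous, Lipschitz in $u$, and nonincreasing in both variables.

\begin{definition}[Weak solution of (EPH)]\label{def:eph}
Let $p\in\mathcal T$, $0\le S\le1$ and $V_m\le v\le V_M$. The pair $(S,p)$ is a weak solution if it satisfies \eqref{eq:mass} with $\q=k(S)(\nabla p-\g)$ and $S(0)=S_0$, and if for a.e.\ $x$ the function $v(x,\cdot)$ is continuous, starts at $v_0(x)$, and has the following property.
\begin{itemize}
\item For $\tau>0$: it is Lipschitz and solves \eqref{eq:ode}.
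\item For $\tau=0$: $\Si(p)\le S\le\Sd(p)$ a.e. Moreover, $v(x,\cdot)$ is nondecreasing on every interval where $\essinf(\Sd(p)-S)>0$, and nonincreasing on every interval where $\essinf(S-\Si(p))>0$.
\end{itemize}
\end{definition}
For $\tau=0$ this is \eqref{eq:eph} written without derivatives. It determines $v$ from $p$, because the difference of two such functions cannot increase while it is positive. Unlike \cite{Mitra}, we do not ask for $\nabla S$ or $\p_tp$ to be integrable in any sense, since the data are only measurable.

\section{Existence of solutions of $\Prel$}\label{sec:exist}
\begin{theorem}\label{thm:relay}
Under (A1)--(A4), problem $\Prel$ has a weak solution.
\end{theorem}
We first prove a compactness result, which is used again in Section \ref{sec:limit}, and then apply it to Rothe's method.

\subsection{Compactness of approximate solutions}
Pressures will be truncated at the hydrostatic levels
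\[
H_L(x)=L+\g\cdot x,\qquad L\ge L_0:=1+|p_s|+\max_{x\in\bar\Om}|\g\cdot x| .
\]
A \emph{multiplier} is a Lipschitz function $\phi(x,\xi)$ that is nondecreasing in $\xi$, independent of $\xi$ for large $\xi$, and zero at $\xi=0$. We suppress its argument $x$. If $p\in\mathcal T$, then $\phi(p)\in L^2(0,T;H^1_0)$.

\begin{definition}[Approximate solutions]
Let $r_n:Q\times\La\to[0,1]$, $p_n\in\mathcal T$ and $\hat S_n:Q\to[0,1]$. Let the initial states satisfy $0\le r_{0,n}\le r_0$ and $r_{0,n}\to r_0$ in $L^1$. Put $S_n=1-\int_\La r_n$, $k_n=k(\hat S_n)$ and $\q_n=k_n(\nabla p_n-\g)$. These are approximate solutions if the following hold.
\begin{enumerate}[label=(C\arabic*)]
\item $S_n$ and $\q_n$ satisfy \eqref{eq:mass}, with $S_n(0)=1-\int_\La r_{0,n}$. For each $L$ there is $\sigma_L>0$, independent of $n$, such that $\hat S_n\ge\sigma_L$ on $\{p_n\le H_L\}$. In case (II), also $\hat S_n\le\Sd(p_n)$.
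\item For a.e.\ $(x,\lambda)\in\Om\times\La_1$, the function $r_n$, extended by $r_{0,n}$, lies in $BV(-1,T)$. For every multiplier and a.e.\ $t$,
\begin{equation}\label{eq:E}
\int_{\Om\times\La}\phi(\alpha)(r_n(t)-r_{0,n})+\int_{\Om\times\La_1}(\phi(\beta)-\phi(\alpha))\,dr_n^+([0,t])+\int_0^t(\q_n,\nabla\phi(p_n))\le0 .
\end{equation}
\item $\hat S_n-S_n\to0$ in $L^1(Q)$, and $\chi(r_n,p_n)\to0$ in $L^1(Q\times\La_0)$.
\item $\chi(r_n,p_n)\to0$ in $L^1(Q\times\La_1)$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:compact}
Assume (A1)--(A4). Every sequence of approximate solutions has a subsequence such that $r_n\to r$ in $L^1(Q\times\La)$ and $\q_n\rightharpoonup k(S)(\nabla p-\g)$ in $L^2(Q)^d$, where $(r,p)$ is a weak solution of $\Prel$.
\end{proposition}

We write $P_n=P_n^L=p_n\wedge H_L$, $\alpha^L=\alpha\wedge H_L$ and $\beta^L=\beta\wedge H_L$. Constants $C$ and $C_L$ do not depend on $n$. Note that
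\begin{equation}\label{eq:split}
\nabla P_n-\g=\one_{\{p_n<H_L\}}(\nabla p_n-\g),\qquad\q_n=k_n(\nabla P_n-\g)+\one_{\{p_n>H_L\}}\q_n .
\end{equation}

\begin{lemma}\label{lem:apriori}
Assume (C1) and (C2). Then $p_n\ge\g\cdot x-L_0$. There is a function $\omega$, with $\omega(L)\to0$ as $L\to\infty$, such that
\begin{equation}\label{eq:tail}
\int_{\{p_n>H_L\}}|\q_n|^2\le C\omega(L),\quad\text{and in case (I)}\quad\int_{\{p_n>H_L\}}k_n|\nabla p_n-\g|^2\le\omega(L).
\end{equation}
Moreover,
\begin{equation}\label{eq:energy}
\|\q_n\|_{L^2(Q)}+\|\nabla P_n\|_{L^2(Q)}+\int_{\Om\times\La_1}(\beta^L-\alpha^L)\,dr_n^+([0,T))\le C_L .
\end{equation}
\end{lemma}
\begin{proof}
The multiplier $\phi=(\xi-\g\cdot x+L_0)\wedge0$ vanishes at $\alpha$ and $\beta$. So \eqref{eq:E} gives $\int_Qk_n|\nabla\phi(p_n)|^2\le0$. Since $k_n>0$ where $p_n$ is finite, $\phi(p_n)=0$.

Let $f$ be Lipschitz, nondecreasing, and zero on $(-\infty,L_0-1]$. Use $\phi=f((\xi-\g\cdot x)\wedge L')$ in \eqref{eq:E} and let $L'\to\infty$. This gives
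\begin{equation}\label{eq:f}
\int_Qf'(p_n-\g\cdot x)\,k_n|\nabla p_n-\g|^2\le\int_{\Om\times\La}r_0\,f(\alpha-\g\cdot x).
\end{equation}
In case (I) take $f(\psi)=[\psi-L]_+$ and $\omega(L)=\int r_0[\alpha-H_L]_+$. In case (II) take
\[
f(\psi)=[K(\psi-L_0)-K(L-L_0)]_+,\qquad\omega(L)=\int r_0[K(\alpha)-K(L-L_0)]_+ .
\]
Here $K'$ is nonincreasing, so $k_n\le K'(p_n)\le f'(p_n-\g\cdot x)$ on $\{H_L<p_n<\infty\}$. In both cases \eqref{eq:tail} follows, and $\omega(L)\to0$ by dominated convergence.

Finally take $\phi=\xi\wedge H_L$. The first term of \eqref{eq:E} is bounded, and \eqref{eq:split} gives
\[
\q_n\cdot\nabla P_n=k_n|\nabla P_n-\g|^2+\q_n\cdot\g\ge\tfrac12k_n|\nabla P_n-\g|^2-C-|\g|\,|\q_n|\one_{\{p_n>H_L\}} .
\]
Since $k_n$ is bounded below on $\{p_n\le H_L\}$, this yields \eqref{eq:energy}.
\end{proof}

Write $D_hf(t)=f(t+h)-f(t)$. We call a bounded sequence $f_n$ \emph{equicontinuous in time} if $\lim_{h\downarrow0}\limsup_n\int_0^{T-h}\!\int_\Om|D_hf_n|=0$.

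\begin{lemma}\label{lem:time}
Assume (C1)--(C3). Then $a(p_n)$ and $k_n$ are equicontinuous in time.
\end{lemma}
\begin{proof}
Consider the relays with $\beta-\alpha\ge\delta$ and $\beta\le1/\delta$. By \eqref{eq:energy}, their total variation in time, integrated over $x$ and $\lambda$, is at most $C_\delta$. The remaining part of $\La_1$ has measure tending to $0$ with $\delta$. Hence $w_n=\int_{\La_1}r_n$ is equicontinuous in time.

By (C3), $1-S_n-a(p_n)-w_n\to0$ in $L^1(Q)$. By \eqref{eq:mass} and \eqref{eq:energy}, $|\int_0^{T-h}(D_hS_n,D_hP_n)|\le C_Lh$. Since $P_n$ is bounded, we obtain
\[
\lim_{h\downarrow0}\limsup_n\int_0^{T-h}(D_ha(p_n),D_hP_n)=0 .
\]
The function $a$ is bounded, continuous and nondecreasing. So for each $\varepsilon>0$ there are $L$ and $\delta>0$ with $|D_ha(p_n)|\le\varepsilon+\delta^{-1}D_ha(p_n)\,D_hP_n$. The claim follows for $a(p_n)$, then for $S_n$ and $\hat S_n$, and then for $k_n$ by the uniform continuity of $k$.
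\end{proof}

Now assume (C1)--(C4). Pass to a subsequence such that $r_n\rightharpoonup r$ and $\q_n\rightharpoonup\q$ in $L^2$, and $P_n^L\rightharpoonup P^L$ in $L^2(0,T;H^1_0)$ for all integers $L\ge L_0$. Set $S=1-\int_\La r$ and $p=\sup_LP^L$. We do not know that $p_n$ converges a.e., so the limits $P^L$ have to be related to $p$.

\begin{lemma}\label{lem:pressure}
For each $c$ we have $P^L\wedge c=p\wedge c$ for all large $L$. Moreover $p\in\mathcal T$, and $\nabla P^L\to\nabla p$ a.e.
\end{lemma}
\begin{proof}
The sequence $S_n$ is bounded in $L^\infty(Q)\cap H^1(0,T;H^{-1})$. By the Arzel\`a--Ascoli theorem it converges to $S$ in $C([0,T];H^{-1})$. Hence $S_nP_n^L$ and $\hat S_nP_n^L$ converge to $SP^L$ in distributions. We have $\hat S_n\ge\sigma_L$ where $P^L_n<H_L$, and $S_n\le\Sd(H_L)+\int_\La\chi(r_n,p_n)$ where $p_n>H_L$. In the limit, for $L'>L$,
\begin{equation}\label{eq:two}
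(S-\sigma_L)(H_L-P^L)\ge0,\qquad(S-\Sd(H_L))(P^{L'}-P^L)\le0 .
\end{equation}
Fix $L_1$ with $H_{L_1}>c$. Let $L\ge L_1$ be so large that $\Sd(H_L)<\sigma_{L_1}$. Where $P^L<c$ we have $P^{L_1}<H_{L_1}$, so $S\ge\sigma_{L_1}$. Then $P^{L'}=P^L$ for all $L'>L$, that is, $p=P^L$. This proves the first claim, the inclusion $p\in\mathcal T$, and the convergence of the gradients on $\{p<\infty\}$. On $\{p=\infty\}$ the second inequality in \eqref{eq:two} gives $S=0$. The first then gives $P^L=H_L$, so $\nabla P^L=\g$.
\end{proof}

The next lemma is the decomposition lemma of \cite{FMP}, carried out in the space variable only.

\begin{lemma}\label{lem:lip}
Fix $L$. Along a further subsequence there are $W_n$, bounded in $L^2(0,T;H^1_0)$, such that $|\{W_n\ne P_n\}|\to0$ and $|\nabla W_n|^2$ is equi-integrable on $Q$.
\end{lemma}
\begin{proof}
Extend $P_n(t)$ by zero, and let $G_n(t)$ be the Hardy--Littlewood maximal function of $|\nabla P_n(t)|$. Then $G_n$ is bounded in $L^2(Q)$. Along a diagonal subsequence, $I_j=\lim_n\int_Q(G_n\wedge j)^2$ exists for every integer $j$, and $I_j\uparrow I<\infty$. Choose $\ell_n\to\infty$ so slowly that $\int_Q(G_n\wedge\ell_n)^2\to I$. Then $\int_Q[(G_n\wedge\ell_n)^2-(G_n\wedge j)^2]\to I-I_j$, so $(G_n\wedge\ell_n)^2$ is equi-integrable.

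We use the Lipschitz truncation property \cite{AF,DMS}: outside a null set, $P_n(t)$ is $C\ell_n$-Lipschitz on $E=\{G_n(t)\le\ell_n\}\cup(\R^d\setminus\Om)$, with $C$ depending only on $\Om$. Put
\[
W_n(x,t)=\essinf_{y\in E}\big(P_n(y,t)+C\ell_n|x-y|\big).
\]
This function is measurable, is $C\ell_n$-Lipschitz in $x$, and equals $P_n$ a.e.\ on $E$. Hence $|\nabla W_n|\le C(G_n\wedge\ell_n)$ and $|\{W_n\neq P_n\}|\le C_L\ell_n^{-2}$.
\end{proof}

We come to the main estimate. Fix $L$ and $z_0\in C_c^\infty(\Om)$. For $\nu\ge1$ put $z_{n,\nu}=z_0$ for $t\le0$, and
\begin{equation}\label{eq:z}
z_{n,\nu}(t)=e^{-\nu t}z_0+\int_0^t\nu e^{-\nu h}W_n(t-h)\,dh\quad\text{for }t>0 .
\end{equation}
Then $\p_tz_{n,\nu}=\nu(W_n-z_{n,\nu})$. Let $\pi(z)$ be the projection of $z$ onto $[\alpha^L,\beta^L]$, and define
\begin{gather*}
e(r,z)=r[\alpha^L-z]_++(1-r)[z-\beta^L]_+,\\
m(r,z)=(\beta^L-\pi(z))\,dr^++(\pi(z)-\alpha^L)\,dr^-,\\
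\mathcal D(r,z)=\frac1T\int_{Q\times\La}e(r,z)+\int_{\Om\times\La_1}\int_{[0,T)}m(r,z).
\end{gather*}
Both terms of $\mathcal D$ are nonnegative. They measure how far $r$ is from being a relay with input $z$.

\begin{lemma}\label{lem:key}
$\displaystyle\limsup_{\nu\to\infty}\limsup_{n\to\infty}\mathcal D(r_n,z_{n,\nu})\le2\|z_0-p_0\wedge H_L\|_{L^1(\Om)}+\omega(L)$.
\end{lemma}
\begin{proof}
Write $z=z_{n,\nu}$ and $y=P_n-z$. Let $o(1)$ denote terms that vanish, uniformly in $t$, when first $n\to\infty$ and then $\nu\to\infty$.

\emph{(Step 1)} Test \eqref{eq:mass} with $z$ on $(0,t)$, integrate by parts in time, and combine the result with \eqref{eq:E} for $\phi=\xi\wedge H_L$. For a.e.\ $t$ this gives
\begin{gather*}
\int_{\Om\times\La}J\le-\int_0^t(\q_n,\nabla y),\quad\text{where}\\
J=\big[r_n(\alpha^L-z)\big]_0^t+\int_0^tr_n\p_tz+(\beta^L-\alpha^L)\,dr_n^+([0,t]).
\end{gather*}
The value of $r_n$ at the lower endpoint is $r_{0,n}$, and terms with $dr_n^\pm$ are absent on $\La_0$. We claim that
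\begin{equation}\label{eq:J}
J=\big[e(r_n,z)\big]_0^t+\int_{[0,t]}m(r_n,z)+\int_0^t\big(r_n\one_{\{z<\alpha^L\}}-(1-r_n)\one_{\{z>\beta^L\}}\big)\p_tz .
\end{equation}
On $\La_1$ we have
\[
J=\int_{[0,t]}(\alpha^L-z)\,dr_n+(\beta^L-\alpha^L)\,dr_n^+=\int_{[0,t]}(\pi(z)-z)\,dr_n+m(r_n,z).
\]
Since $\pi(z)-z=[\alpha^L-z]_+-[z-\beta^L]_+$, the product rule for $e(r_n,z)$ gives \eqref{eq:J}. On $\La_0$, it follows from $e(r_n,z)=r_n(\alpha^L-z)+[z-\alpha^L]_+$.

The last integrand in \eqref{eq:J} has a good sign up to a small error. Indeed,
\[
\p_tz\ge\nu(W_n-\alpha^L)\ \text{ on }\{z<\alpha^L\},\qquad-\p_tz\ge\nu(\beta^L-W_n)\ \text{ on }\{z>\beta^L\}.
\]
So the integrand is at least
\[
-\nu\,e(r_n,W_n)\ge-\nu\big(C_L\chi(r_n,p_n)+|W_n-P_n|\big).
\]
For fixed $\nu$ this tends to $0$ in $L^1(Q\times\La)$. Moreover $e(r_0,p_0\wedge H_L)=0$, and $e$ is $1$-Lipschitz in $z$. Therefore
\begin{equation}\label{eq:step1}
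\int_{\Om\times\La}e(r_n(t),z(t))+\int_{\Om\times\La_1}\int_{[0,t]}m(r_n,z)\le\|z_0-p_0\wedge H_L\|_{L^1}-\int_0^t(\q_n,\nabla y)+o(1).
\end{equation}
By \eqref{eq:split}, $\q_n\cdot\nabla y=A+B$, where
\[
A=k_n(\nabla z-\g)\cdot\nabla y,\qquad B=k_n|\nabla y|^2+\one_{\{p_n>H_L\}}\q_n\cdot\nabla y .
\]

\emph{(Step 2)} We show that $\int_0^t\!\int_\Om A\ge o(1)$. By Jensen's inequality,
\begin{equation}\label{eq:jensen}
|\nabla z(t)-\g|^2\le e^{-\nu t}|\nabla z_0-\g|^2+\int_0^t\nu e^{-\nu h}|\nabla W_n(t-h)-\g|^2\,dh .
\end{equation}
Time translations preserve measure, so $|\nabla z|^2$ is bounded in $L^1(Q)$ and equi-integrable, uniformly in $n$ and $\nu$. The function $\nabla(P_n-W_n)$ is bounded in $L^2$ and supported on a set of vanishing measure. Hence we may replace $\nabla y$ in $A$ by $\nabla(W_n-z)=\nu^{-1}\p_t\nabla z$, at the cost of $o(1)$.

Extend $k_n$ by zero for $t>T$, and let $\kappa(t)$ be its mean over $(t,t+\nu^{-1/2})$. Lemma \ref{lem:time} gives $\|k_n-\kappa\|_{L^1(Q)}=o(1)$. Since $|\nabla z-\g|\,|\nabla(W_n-z)|$ is equi-integrable, we may also replace $k_n$ by $\kappa$. Finally, $0\le\kappa\le\bar k$ and $|\p_t\kappa|\le\bar k\nu^{1/2}$, so integration by parts gives
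\[
\frac1{2\nu}\int_0^t\!\int_\Om\kappa\,\p_t|\nabla z-\g|^2\ge-\frac{\bar k}{2\nu}\|\nabla z_0-\g\|_{L^2(\Om)}^2-\frac{\bar k}{2\nu^{1/2}}\|\nabla z-\g\|^2_{L^2(Q)}=o(1).
\]

\emph{(Step 3)} In case (I), Young's inequality and \eqref{eq:tail} give $\int_0^t\!\int_\Om B\ge-\omega(L)/4$.

In case (II) we show that $\int_0^t\!\int_\Om B\ge o(1)$. Since $\nabla y=\g-\nabla z$ on $\{p_n>H_L\}$, it suffices to prove $\int_{\{p_n>H_L\}}|\nabla z-\g|^2=o(1)$. By \eqref{eq:jensen}, this follows once $\lim_{h\downarrow0}\limsup_n\Gamma_n(h)=0$, where
\[
\Gamma_n(h)=\int_0^{T-h}\!\int_\Om\one_{\{p_n(t+h)>H_L\}}|\nabla W_n(t)-\g|^2\le C_L .
\]
The set $\{W_n\ne P_n\}$ is negligible by equi-integrability. Outside it, the integrand vanishes where $p_n(t)\ge H_L$. Fix $\delta\in(0,1)$. The set $\{H_L-\delta<p_n(t)<H_L\}$ contributes at most $C_L\delta$, by \eqref{eq:f} with $f(\psi)=[\psi-L+\delta]_+\wedge\delta$. On the rest of the support of the integrand,
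\[
D_ha(p_n)\ge\min_{\bar\Om}\big(a(H_L)-a(H_L-\delta)\big)>0 .
\]
By Lemma \ref{lem:time} and equi-integrability, this part contributes nothing in the limit. Now let $\delta\to0$.

Thus the right side of \eqref{eq:step1} is at most $\|z_0-p_0\wedge H_L\|_{L^1}+\omega(L)/4+o(1)$. Average the first term on the left over $t$, and let $t\uparrow T$ in the second.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:compact}}]
\emph{(Step 1: $n\to\infty$.)} Let $z_\nu$ be given by \eqref{eq:z} with $P^L$ in place of $W_n$. For fixed $\nu$, the sequence $z_{n,\nu}$ is bounded in $H^1(0,T;H^1_0)$, so it converges to $z_\nu$ strongly in $L^2(Q)$. The inequality $\sup_t|f|^2\le C\|f\|_{L^2(0,T)}\|f\|_{H^1(0,T)}$ upgrades this to convergence in $L^2(\Om;C([0,T]))$. Since $e$ is affine in $r$, the first term of $\mathcal D$ passes to the limit.

For a continuous weight $w\ge0$ on $(-1,T)$,
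\[
\int w\,dr^\pm=\sup\Big\{\mp\int r\,\zeta'\ :\ \zeta\in C^1_c(-1,T),\ 0\le\zeta\le w\Big\}.
\]
This functional is convex and lower semicontinuous in $L^1(-1,T)$. By Fatou's lemma, so is its integral over $(x,\lambda)$, which is therefore weakly lower semicontinuous. With \eqref{eq:energy}, this shows that $r$, extended by $r_0$, lies in $BV(-1,T)$ for a.e.\ $(x,\lambda)\in\Om\times\La_1$.

By Egorov's theorem, along a subsequence $z_{n,\nu}\to z_\nu$ uniformly on $E\times[0,T]$, where $|\Om\setminus E|$ is as small as we wish. On $E$ and for large $n$, the weights in $m(r_n,z_{n,\nu})$ dominate $[\beta^L-\pi(z_\nu)-\delta]_+$ and $[\pi(z_\nu)-\alpha^L-\delta]_+$. Use lower semicontinuity with these weights, and then let $\delta\downarrow0$ and $E\uparrow\Om$. We obtain
\[
\mathcal D(r,z_\nu)\le\limsup_n\mathcal D(r_n,z_{n,\nu}).
\]

\emph{(Step 2: the switching rules.)} Fix $c$ and keep only the relays with $\beta<c$. Let $L$ be so large that $H_L\ge c$ and $P^L\wedge c=p\wedge c$. For these relays $\alpha^L=\alpha$, $\beta^L=\beta$, and $\pi(z)$ depends only on $z\wedge c$. As $\nu\to\infty$, we have $z_\nu\to P^L$ in $L^2(Q)$, and $e(r,P^L)\ge e(r,p\wedge c)$. Since $z_\nu$ averages over the past, for a.e.\ $x$ and \emph{every} $t\in(0,T)$ we have
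\[
\pi(p_*)\le\liminf_\nu\pi(z_\nu)\le\limsup_\nu\pi(z_\nu)\le\pi(p^*).
\]
At $t=0$ we have $z_\nu=z_0$ and $p^*=p_*=p_0$. Apply Lemma \ref{lem:key} and Fatou's lemma, and then let $z_0\to p_0\wedge H_L$ in $L^1(\Om)$. The result is
\begin{multline*}
\frac1T\int_{Q\times\{\beta<c\}}e(r,p\wedge c)\\
+\int_{\Om\times\{\alpha<\beta<c\}}\int_{[0,T)}\big((\beta-\pi(p^*))\,dr^++(\pi(p_*)-\alpha)\,dr^-\big)\le\omega(L).
\end{multline*}
The left side does not depend on $L$, so it vanishes. As $c$ is arbitrary, $r$ satisfies (ii) and (iii) of Definition \ref{def:relay}. So far we only know that $r\in[0,1]$.

\emph{(Step 3: $r\in\{0,1\}$.)} On $\La_0$, (ii) gives $r=\one_{\{p>\alpha\}}$ a.e., because $\alpha$ has no atoms.

For fixed $x$, consider the essential suprema and infima of $p(x,\cdot)$ over the rational subintervals of $(-1,T)$. They form a countable set, which $\alpha(\lambda)$ and $\beta(\lambda)$ avoid for a.e.\ $\lambda\in\La_1$. Fix such a $\lambda$. If $r<1$ on an open interval, then $p\le\beta$ a.e.\ there by (ii). So the essential supremum of $p$ on each rational subinterval is strictly less than $\beta$, and $dr^+=0$ there by (iii). With the symmetric argument we conclude:
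\begin{quote}
$r$ is nonincreasing on every open interval where $r<1$, and nondecreasing on every open interval where $r>0$.
\end{quote}
Take $r$ right-continuous, and suppose that it takes a value in $(0,1)$. Let $t_1\ge0$ be the infimum of the times at which it does. Since $r$ has bounded variation, it is constant just before $t_1$, say equal to $0$; the case $1$ is symmetric. If $r(t_1)<1$, then $r$ is nonincreasing near $t_1$, so it vanishes there. If $r(t_1)=1$, then $r$ is nondecreasing just after $t_1$, so it equals $1$ there. Both contradict the choice of $t_1$.

Thus $r\in\{0,1\}$. Consequently $|r_n-r|=r_n(1-r)+(1-r_n)r\rightharpoonup2r(1-r)=0$, that is, $r_n\to r$ in $L^1$.

\emph{(Step 4: the flux.)} We now have $k_n\to k(S)$ boundedly and in $L^1(Q)$. By \eqref{eq:split} and \eqref{eq:tail},
\[
\|\q-k(S)(\nabla P^L-\g)\|^2_{L^2(Q)}\le C\omega(L).
\]
Since $\nabla P^L\to\nabla p$ a.e., we get $\q=k(S)(\nabla p-\g)$. Equation \eqref{eq:mass} and the initial condition pass to the limit, because $S_n\to S$ in $C([0,T];H^{-1})$.
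\end{proof}

\subsection{Time discretisation}
Let $n\ge L_0$, $\Delta t=T/n$ and $r^0=r_{0,n}=r_0\one_{\{\alpha\le H_n\}}$. An \emph{update rule} assigns to the state $r^{j-1}$ and a pressure value $\xi$ a state $R(\xi)\in\{0,1\}$, measurably in $(x,\lambda)$. We require that
\begin{equation}\label{eq:rule}
R(\xi)>r^{j-1}\ \Rightarrow\ \xi\ge\beta,\qquad R(\xi)<r^{j-1}\ \Rightarrow\ \xi\le\alpha,
\end{equation}
that $\chi(R(\xi),\xi)=0$ on $\La_0$, and that $\Sigma(x,\xi)=1-\int_\La R(\xi)$ is continuous in $\xi$. We look for $p^j\in H^1_0(\Om)$ such that $r^j=R(p^j)$ and $S^j=1-\int_\La r^j$ satisfy
\begin{equation}\label{eq:rothe}
(S^j-S^{j-1},\varphi)=\Delta t\,\big(k(S^j)(\nabla p^j-\g),\nabla\varphi\big)\qquad\text{for all }\varphi\in H^1_0(\Om).
\end{equation}
On the $j$th time interval, let $p_n=p^j$, $\hat r_n=r^j$ and $\hat S_n=S^j$, and let $r_n$ interpolate $r^{j-1}$ and $r^j$ linearly.

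\begin{lemma}\label{lem:rothe}
The scheme has a solution. If $\hat S_n$ obeys the bounds in (C1), then (C1)--(C3) hold and $r_n-\hat r_n\to0$ in $L^1(Q\times\La)$.
\end{lemma}
\begin{proof}
Assume inductively that $r^{j-1}=0$ where $\alpha>H_n$. By \eqref{eq:rule}, $\Sigma(x,\xi\wedge H_n)\ge\Si(n+L_0)>0$. Given $\tilde p\in L^2(\Om)$, solve the linear problem obtained from \eqref{eq:rothe} by putting $\Sigma(\tilde p)$ for $S^j$ on the left and $\Sigma(\tilde p\wedge H_n)$ for $S^j$ on the right. The solution map is continuous in $L^2$, and its range is bounded in $H^1_0$. By Schauder's theorem it has a fixed point $p^j$.

Where $p^j>H_n$, no relay can switch to $0$, so $\Sigma(p^j)\le S^{j-1}$. Testing with $[p^j-H_n]_+$ therefore gives $p^j\le H_n$. Hence \eqref{eq:rothe} holds, and $r^j=0$ where $\alpha>H_n$.

The interpolants satisfy \eqref{eq:mass}. By \eqref{eq:rule}, every multiplier satisfies
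\begin{equation}\label{eq:identity}
\p_tr_n\,\phi(p_n)=\phi(\alpha)\p_tr_n+(\phi(\beta)-\phi(\alpha))[\p_tr_n]_++|\p_tr_n|\dist\big(\phi(p_n),[\phi(\alpha),\phi(\beta)]\big).
\end{equation}
Testing \eqref{eq:mass} with $\phi(p_n)$ gives \eqref{eq:E}, with the integral of the last term of \eqref{eq:identity} added on the left. By Lemma \ref{lem:apriori},
\[
\int_{Q\times\La}|\p_tr_n|\dist(P_n,[\alpha^L,\beta^L])\le C_L .
\]
Let $\delta\in(0,1)$. If a relay with $\beta\le H_L-1$ switches, and $p_n$ is not within $\delta$ of $\alpha$ or $\beta$, then this distance is at least $\delta$. Since $|r_n-\hat r_n|\le\Delta t|\p_tr_n|\le1$, we get
\[
\|r_n-\hat r_n\|_{L^1}\le|Q|\Big(\Sd(L-L_0)+\sup_\xi\mu\big(|\alpha-\xi|\wedge|\beta-\xi|<\delta\big)\Big)+\frac{C_L\Delta t}{\delta}.
\]
Let $n\to\infty$, $\delta\to0$ and $L\to\infty$, and use (A2). Then $r_n-\hat r_n\to0$, and (C3) follows.
\end{proof}

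\begin{proof}[\textbf{Proof of Theorem \ref{thm:relay}}]
Take $R(\xi)=1$ if $\xi>\beta$, $R(\xi)=0$ if $\xi<\alpha$, and $R(\xi)=r^{j-1}$ otherwise. By (A2) this is an update rule. It satisfies $\chi(\hat r_n,p_n)=0$, and so $\Si(p_n)\le\hat S_n\le\Sd(p_n)$. Lemma \ref{lem:rothe} gives (C1)--(C4), and Proposition \ref{prop:compact} applies.
\end{proof}

\section{Boundedness and existence of solutions of (EPH)}\label{sec:eph}
\subsection{Bounds on $p$ and $S$}
The maximum principle of \cite{Mitra} for (EPH) requires $\g=0$. With hydrostatic barriers in place of constants, it survives in the presence of gravity.

\begin{proposition}\label{prop:max}
The solution constructed in Theorem \ref{thm:relay} satisfies $p\ge\g\cdot x-L_0$. If $p_0\le H_L$, then $p\le H_L$. In that case $p\in L^\infty(Q)\cap L^2(0,T;H^1_0)$ and $S\ge\Si(L+L_0)>0$.
\end{proposition}
\begin{proof}
The lower bound is in Lemma \ref{lem:apriori}. If $p_0\le H_L$, then (I) holds with $\omega(L)=0$. By \eqref{eq:tail}, $P_n^{L'}-P_n^L$ has zero gradient for all $L'>L$, so $p_n\le H_L$. This passes to the limit, and $S\ge\Si(p)$ by Definition \ref{def:relay}(ii).
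\end{proof}

\begin{remark}[Bounded thresholds]
If $k(0)>0$ and $\beta\le c$, Theorem \ref{thm:relay} holds without the positivity in (A2). Replace $p_0$ by $p_0\wedge c$, and choose $L$ with $H_L\ge c$. Add a unit mass of filled reversible relays, with thresholds exponentially distributed above $L+L_0$. Then halve the measure, and replace $k$ by $\frac12k([2S-1]_+)$. By Proposition \ref{prop:max} the added relays never switch, so the original problem is solved.
\end{remark}

\subsection{Existence of solutions of (EPH)}
\begin{theorem}\label{thm:eph}
Assume (A1) and (P1)--(P3), and let $\g\in\R^d$ be arbitrary.
\begin{enumerate}[label=(\alph*)]
\item If (A4) holds, then (EPH) has a weak solution for $\tau=0$. In particular, a solution exists for \emph{all} data satisfying (P3) if $\Pim\in L^1(0,1)$, or if the model is strict and $K(\infty)<\infty$.
\item If the model is strict and (I) holds, then (EPH) has a weak solution for every $\tau>0$.
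\end{enumerate}
If $p_0$ is bounded, then (I) holds, and these solutions satisfy $p\in L^\infty(Q)\cap L^2(0,T;H^1_0)$ and $S\ge S_l$ for some constant $S_l>0$.
\end{theorem}
Part (a) includes the play-type model $b\equiv0$. The initial data of \cite{Mitra} have bounded $p_0$, so both parts apply to them.

\begin{lemma}\label{lem:translate}
Let $(r,p)$ solve $\Prel$ for the relays of Section \ref{sec:relation}, and suppose that $r$ has the form \eqref{eq:state}. Then $(S,p)$ solves (EPH) with $\tau=0$.
\end{lemma}
\begin{proof}
The bounds $\Si(p)\le S\le\Sd(p)$ follow from \eqref{eq:dictionary}. Fix a typical $x$, and discard a null set of relays. If $s\in\La_1$ switches to $1$ at time $t$, then $r=0$ just before $t$, so $p^*(t)\le\beta(s)$. Together with (iii), this gives $\beta(s)=p^*(t)$. Likewise, a switch to $0$ requires $\alpha(s)=p_*(t)$. So the relays that switch at any given time form a null set. By dominated convergence, $v=V_M-\int_{\La_1}r$ is continuous on $[0,T]$, and $v(0)=v_0$.

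Suppose that $v\le\Vd(p)-\delta$ a.e.\ on an open interval, and that $s$ switches to $1$ at a time $t$ in it. Since $p^*(t)=\beta(s)$ and $v$ is continuous, $v(t)\le\Vd(\beta(s))-\delta=s-\delta$. By \eqref{eq:state}, $r=1$ on both sides of $t$, which is a contradiction. So $v$ is nondecreasing on the interval. The other case is symmetric.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:eph}(a)}]
On $\La_1$ we have $r^0=\one_{\{s>v^0\}}$ with $v^0=v_0\vee\Vi(H_n)$. The rule in the proof of Theorem \ref{thm:relay} preserves this form, with $v^j$ the projection of $v^{j-1}$ onto $[\Vi(p^j),\Vd(p^j)]$. So the strong limit $r$ has the form \eqref{eq:state}, and Lemma \ref{lem:translate} applies. The remaining claims follow from Remark \ref{rem:data} and Proposition \ref{prop:max}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:eph}(b)}]
Let $R(\xi)$ be the state \eqref{eq:state} attached to $(\xi,v)$, where
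\[
v=v^{j-1}+\Delta t\,\Phi_\tau(b(\xi),v).
\]
The function $\Phi_\tau$ is nonincreasing in $v$, nonnegative at $V_m$ and nonpositive at $V_M$. So there is a unique solution $v\in[V_m,V_M]$, and it is continuous in $\xi$. If $v<s\le v^{j-1}$, then $b(\xi)>\rdr(v)\ge\rdr(s)$, so $\xi>\beta(s)$. The other half of \eqref{eq:rule} is symmetric. Moreover, $\hat S_n\ge U_M-b(H_L)>0$ on $\{p_n\le H_L\}$. By Lemma \ref{lem:rothe}, (C1)--(C3) hold.

Let $u_n=b(p_n)=U_m+a(p_n)$. This sequence is equicontinuous in time by Lemma \ref{lem:time}. For large $L$ it is uniformly close to $b(P_n^L)$, whose space translates are controlled by \eqref{eq:energy}. By the Kolmogorov--Riesz theorem, $u_n\to u$ a.e.\ along a subsequence.

Let $v_n$ and $\hat v_n$ be the linear and constant interpolants of $v^j$. Then $\p_tv_n=\Phi_\tau(u_n,\hat v_n)$ and $|v_n-\hat v_n|\le C/n$, with $C$ depending on $\tau$. Monotonicity in $v$ gives
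\[
\p_t|v_n-v_l|^2\le C\big(|u_n-u_l|+1/n+1/l\big).
\]
Hence $v_n\to v$ in $L^2(Q)$, the limit solves \eqref{eq:ode} with $v(0)=v_0$, and $\hat S_n\to S=v-u$.

The map $b:[p_s,\infty]\to[U_m,U_M]$ is a homeomorphism, so $p_n\vee p_s\to b^{-1}(u)$ a.e. Let $\eta$ be a weak limit of $p_n\wedge p_s$. It equals $p_s$ on $\{u>U_m\}$. Put $p=\eta+b^{-1}(u)-p_s$. Then $b(p)=u$ and $P_n^L\rightharpoonup p\wedge H_L$ for every $L$, so $p\in\mathcal T$. Step 4 in the proof of Proposition \ref{prop:compact} now gives \eqref{eq:mass} and $S(0)=S_0$.

Finally, if $p_0\le H_L$, the proof of Proposition \ref{prop:max} gives $\g\cdot x-L_0\le p\le H_L$. Then $S\ge U_M-b(L+L_0)>0$.
\end{proof}

\section{Behaviour when $\tau\to0$}\label{sec:limit}
It was shown in \cite{Mitra} that a limit of regularised solutions, if there is one, lies between the two capillary pressure curves. We prove that a limit exists and solves the unregularised problem.

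\begin{theorem}\label{thm:limit}
Assume (A1), (P1)--(P3) and (I), and let the model be strict. Let $(S_n,p_n)$ be any weak solutions of (EPH) with relaxation times $\tau_n\to0$. Then, along a subsequence, $S_n\to S$ and $b(p_n)\to b(p)$ in $L^\gamma(Q)$ for all $\gamma<\infty$, and the fluxes converge weakly in $L^2(Q)^d$. The limit $(S,p)$ is a weak solution of (EPH) with $\tau=0$.
\end{theorem}
\begin{proof}
Let $r_n$ be the state \eqref{eq:state} attached to $(p_n,v_n)$, and put $\hat S_n=S_n$ and $r_{0,n}=r_0$. By Proposition \ref{prop:compact} and Lemma \ref{lem:translate}, it suffices to check (C1)--(C4). Condition (C1) holds because $S_n\ge U_M-b(p_n)$, and (C3) is trivial. We drop the index $n$, and recall that $1-S=a(p)+V_M-v$.

Let $\phi$ be a multiplier, and put $F(\xi)=\int_{\La_0}\one_{\{\xi>\alpha\}}\phi(\alpha)$. Since $\phi$ is monotone,
\[
F(p(t))-F(p(t-h))\le\big(a(p(t))-a(p(t-h))\big)\,\phi(p(t)),
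\]
where $p=p_0$ for negative times. The function $a(p)$ belongs to $H^1(0,T;H^{-1})$ and has initial value $a(p_0)$. Integrate, divide by $h$ and let $h\to0$. For a.e.\ $t$ we get
\begin{equation}\label{eq:chain}
\int_{\Om\times\La_0}\phi(\alpha)(r(t)-r_0)\le\int_0^t\langle\p_ta(p),\phi(p)\rangle .
\end{equation}
Next, \eqref{eq:ode} shows that $p>\beta(v)$ where $\p_tv<0$, and $p<\alpha(v)$ where $\p_tv>0$. So \eqref{eq:identity} holds with $-\p_tv$, $\alpha(v)$, $\beta(v)$ in place of $\p_tr_n$, $\alpha$, $\beta$. By the area formula for the Lipschitz function $v(x,\cdot)$, the relay $\one_{\{s>v\}}$ has bounded variation for a.e.\ $s$, and for bounded Borel functions $w$,
\[
-\int_0^tw(v)\,\p_tv=\int_{\La_1}w\,(r(t)-r_0),\qquad\int_0^tw(v)[-\p_tv]_+=\int_{\La_1}w\,dr^+([0,t]).
\]
Test \eqref{eq:mass} with $\phi(p)$, and use these formulas and \eqref{eq:chain}. This gives \eqref{eq:E}, and hence (C2), with an additional nonnegative term on the left. For $\phi=\xi\wedge H_L$, Lemma \ref{lem:apriori} bounds that term by $C_L$. By \eqref{eq:ode}, this means that
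\begin{equation}\label{eq:viscous}
\int_Q\dist\big(u,[\rim(v),\rdr(v)]\big)\,\dist\big(p\wedge H_L,[\alpha^L(v),\beta^L(v)]\big)\le C_L\tau .
\end{equation}

Fix a small $\varepsilon>0$, and choose $L$ with $H_L\ge\beta(V_m+\varepsilon/2)$. If $v\ge\Vd(p)+\varepsilon$, the two factors in \eqref{eq:viscous} are at least
\[
\rdr(v-\varepsilon/2)-\rdr(v)\qquad\text{and}\qquad\beta(v-\varepsilon/2)-\beta(v).
\]
If $v\le\Vi(p)-\varepsilon$, they are at least
\[
\rim(v)-\rim(v+\varepsilon)\qquad\text{and}\qquad\alpha(v+\varepsilon/2)-\alpha(v+\varepsilon).
\]
By continuity and strict monotonicity, these four quantities are bounded below by a positive constant depending on $\varepsilon$. So the set where $\dist(v,[\Vi(p),\Vd(p)])\ge\varepsilon$ has measure at most $C_\varepsilon\tau$. By \eqref{eq:dictionary}, (C4) follows.
\end{proof}

\section{Conclusion}
The extended play-type model has weak solutions without regularisation, with gravity and degenerate permeability. So do the classical play-type model and the Preisach models satisfying (A2). For strict EPH models with a bounded Kirchhoff transform, every measurable initial state between the two curves is admissible. For the other models, and for $\tau>0$, we have assumed that the initial energy is finite. We have not proved uniqueness, which is also left open in \cite{GK1}. For this reason Theorem \ref{thm:limit} gives convergence only along subsequences.

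\end{document}
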